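# A short proof of the classification of local limit theorems on relatively hyperbolic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dussaule determined, up to multiplicative constants, the return probabilities of all symmetric finitely supported admissible random walks on groups hyperbolic relative to virtually nilpotent subgroups. We give a short proof of the whole classification that assumes no earlier result about random walks on hyperbolic or relatively hyperbolic groups. It includes a brief derivation of Ancona's inequality, up to the spectral radius, from the rapid decay property.

## 1. Introduction

Let $\Gamma$ be a finitely generated non-elementary relatively hyperbolic group. Let $\mathcal H$ be a finite set of representatives of the conjugacy classes of maximal parabolic subgroups. These subgroups are infinite and finitely generated. We assume that they are virtually nilpotent, and write $d_H$ for the homogeneous dimension (the degree of growth) of $H$.

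Let $\mu$ be a symmetric probability measure whose support $S$ is finite and generates $\Gamma$. Put $p_n=\mu^{*n}(e)$ and $G(x,y|r)=\sum_n r^n\mu^{*n}(x^{-1}y)$, and let $R=1/\rho$ be the radius of convergence. We use the terminology of [D3].

- The walk is *convergent* if $\sum_x G(e,x|R)^2<\infty$, and *divergent* otherwise.
- It has *finite Green moments* if $\sum_{x,y\in H}G(e,x|R)G(x,y|R)G(y,e|R)<\infty$ for all $H\in\mathcal H$.
- It is *spectrally positive recurrent* if it is divergent and has finite Green moments.
- A subgroup $H\in\mathcal H$ is *degenerate* if the first return kernel of $R\mu$ to $H$ has spectral radius $1$. The *rank of spectral degeneracy* $d$ is the least $d_H$ over degenerate $H$, with $d=\infty$ if there is none.

**Theorem** (Dussaule [D3, Theorem 1.1]). *We have $d\ge5$, and the Green moments are infinite exactly when $d\in\{5,6\}$. If the walk is convergent, then $d<\infty$. If the walk is aperiodic, then for large $n$*

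$$
R^np_n\asymp
\begin{cases}
n^{-d/2}&\text{if it is convergent},\\
n^{-3/2}&\text{if it is spectrally positive recurrent},\\
n^{-5/3}&\text{if it is divergent and } d=5,\\
n^{-3/2}(\log n)^{-1/2}&\text{if it is divergent and } d=6.
\end{cases}
$$

*Without aperiodicity, the same estimates hold for even $n$.*

### Previous work

The exponent $3/2$ is due to Gouëzel and Lalley [GL] for cocompact Fuchsian groups, to Gouëzel [Go] for hyperbolic groups, and to Dussaule [D1] for spectrally positive recurrent walks. Exact asymptotics are known when $d=\infty$ [D2], and for convergent walks with virtually abelian parabolic subgroups [DPT1]. The last two behaviours were discovered on free products in [DPT2].

The only proof of the full theorem that I know is in [D3]. Besides its own arguments, it imports:

- from [DG], Ancona's inequality up to $R$, square summability of the Green function on $H$, and exponential moments for first returns to large neighbourhoods of $H$;
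- from [D1], an asymptotic differential equation, recursive bounds on all higher derivatives of the Green function, and the fact that convergence implies degeneracy;
- from [GL], a monotonicity theorem for $R^np_n$.

### What is new

The statement is Dussaule's, and the contribution here is the proof. Each import above is either avoided or given a short proof. There are four main simplifications.

1. **No recursion on higher derivatives.** In the convergent case we split the resolvent into a part with controlled operator norm and a part with small $\ell^2$ norm (Lemma 8). This bounds the spectral measure directly, for both parities of $d$. It also shows that convergence implies degeneracy.
2. **No neighbourhoods of $H$.** The first return kernel to $H$ itself has a uniform exponential tail (Lemma 5). This removes the matrix-valued kernels, Perron–Frobenius perturbation theory, Doob transforms and Følner approximations of [D3, §§3–5].
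3. **A short proof of Ancona's inequality.** Rapid decay replaces the barrier construction of [Go, DG] (Lemma 1). A reader who prefers to quote the inequality, as [D3] does, can skip this proof and does not need rapid decay.
4. **One elementary Tauberian lemma.** It covers all cases, with no reduction to lazy walks (Lemma 7).

For divergent walks we keep the differential equation strategy of [GL, D1, DPT2, D3].

## 2. Notation and standard facts

Write $|x|$ and $\operatorname{dist}$ for the word length and word metric of $S$, and $B_n=\{x:|x|\le n\}$. Let $P$ be the Markov operator on $\ell^2(\Gamma)$. We identify operators with their kernels, and write $\mathbf 1_A$ for the indicator of $A$.

We may assume $\mathcal H\ne\emptyset$. Otherwise $\Gamma$ is hyperbolic, hence hyperbolic relative to a maximal two-ended subgroup $E$ [Bo, Theorem 7.11]. As $d_E=1$, the theorem for $\{E\}$ gives $d=\infty$, divergence and the exponent $3/2$, as required.

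### Analytic facts

**(A1)** (Kesten, Guivarc'h; see [W, §12 and Theorem 7.8].) Convolution by a symmetric summable $\phi\ge0$ has operator norm $\limsup\phi^{*n}(e)^{1/n}$. In particular $\rho=\|P\|$, and $\rho$ lies in the spectrum of $P$. On an amenable group, convolution by $\phi\ge0$ has norm $\sum\phi$. Since $\Gamma$ is non-amenable, $G(x,y|R)<\infty$.

**(A2)** (Varopoulos; see [W, Theorem 15.8].) Let $I-\Delta$ be the simple random walk operator of a finite symmetric generating set of $H$ containing $e$. Then $\exp(-t\Delta)(e,e)\asymp(1+t)^{-d_H/2}$. This is the usual discrete-time estimate averaged over a Poisson time.

**(A3)** (Rapid decay; [CR, Theorem 0.1], [DS].) There are $C,\sigma>0$ such that
$$\|f*\xi\|_2\le C\|(1+|\cdot|)^\sigma f\|_2\,\|\xi\|_2$$
for all finitely supported $f$ and all $\xi\in\ell^2(\Gamma)$.

### Geometric facts

Put $T=S\cup\bigcup_{H\in\mathcal H}H$, with word length $|x|_T$. A *relative geodesic* is a geodesic in the Cayley graph of $T$. We write $[x,y]$ for the vertex set of any relative geodesic from $x$ to $y$. Distances and diameters always refer to $\operatorname{dist}$.

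Given $H\in\mathcal H$, choose a shortest element in each coset $Hx$, and let $D$ be the set of these elements. Each $x$ is uniquely $\pi(x)u$ with $\pi(x)\in H$ and $u\in D$. For a coset $Y=aH$, put $\pi_Y(x)=a\pi(a^{-1}x)$. This is a nearest point projection to $Y$, it does not depend on $a$, and $x\in\pi_Y(x)D$.

There is an integer $\nu\ge1$ with the following properties.

**(G1)** Every point of $[x,y]$ is within $\nu$ of $[x,z]\cup[z,y]$ [O, Theorem 3.26].

**(G2)** If $[x,y]$ has at most one point in $Y$, then $\operatorname{dist}(\pi_Yx,\pi_Yy)\le\nu$ [Si, Lemma 1.15(2); Lemma 1.17(2) on arXiv].

**(G3)** If $Y\ne Z$ are left cosets of $H$, then $\pi_Y(Z)$ has diameter at most $\nu$ [Si, Theorem 2.14, (AP3)].

We use three familiar consequences.

**(P1)** For $h\in H$, the geodesic $[x,h]$ passes within $\nu$ of $\pi x$. To see this, stop it at its first point in $H$ and apply (G2).

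**(P2)** If $\operatorname{dist}(x,y)\le1$, then $\operatorname{dist}(\pi x,\pi y)\le\nu$. This is clear if $x,y\in H$, and is (G2) otherwise.

**(P3)** If $Y\ne Z$, then $\Gamma$ is the union of a set whose $\pi_Y$-image has diameter at most $3\nu$ and a set whose $\pi_Z$-image has diameter at most $3\nu$. Indeed, follow a relative geodesic from $x$ until it first meets $Y\cup Z$. If it meets $Z$, then $\pi_Yx$ is within $\nu$ of $\pi_Y(Z)$ by (G2), and symmetrically if it meets $Y$. Now use (G3).

### The resolvent

For $0<\varepsilon\le1$, set
$$r=\frac1{\rho+\varepsilon}\in[\tfrac12,R),\qquad G=(\rho+\varepsilon-P)^{-1},\qquad g=g_\varepsilon=G(e,\cdot).$$
**All implied constants are independent of $\varepsilon$ and of group elements.** A prime on a function of $\varepsilon$ denotes its derivative.

A *path* $\gamma=(x_0,\dots,x_n)$ has steps in $S$ and weight $w(\gamma)=\prod_i r\mu(x_{i-1}^{-1}x_i)$. Thus
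$$G(x,y)=rG(x,y|r)=r\sum_{\gamma:x\to y}w(\gamma).$$
As $\varepsilon\downarrow0$, the positive function $g_\varepsilon$ increases to a finite function $g_0$. Splitting paths at their first visit to $y$, and adding steps at the ends of paths, give respectively
$$G(x,y)G(y,z)\le g_0(e)\,G(x,z),\tag{1}$$
$$G(u,v)\le C^{\operatorname{dist}(u,x)+\operatorname{dist}(v,y)}\,G(x,y).\tag{2}$$

Let $G_H$ be the restriction of the kernel $G$ to $H\times H$, and define
$$M_k=G^k(e,e),\qquad M_k^H=(G_H)^k(e,e)\le M_k,$$
$$\chi=M_2=\sum_x g(x)^2,\qquad J=\sum_{H\in\mathcal H}M_3^H,\qquad \delta=g_0(e)-g_\varepsilon(e).$$
Since $G'=-G^2$, we have
$$\delta'=\chi,\qquad \chi'=-2M_3.\tag{3}$$
By monotone convergence, the walk is convergent exactly when $\chi$ is bounded. It has finite Green moments exactly when $J$ is bounded.

## 3. Ancona's inequality

The following statement is due to Dussaule and Gekhtman [DG]. Step 1 of the proof is a form of Gerasimov's Floyd estimate [Ge], and Step 3 is in the spirit of [GGPY]. Step 2 combines rapid decay with Khas'minskii's classical moment argument.

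**Lemma 1.** *If $y$ is within $\nu$ of $[x,z]$, then $G(x,z)\lesssim G(x,y)G(y,z)$.*

*Proof.* By (2) and translation invariance, we may assume $y=e\in[x,z]$. Put $\lambda=2^{-1/(2\nu)}$, and for a path $\gamma$ put $\Sigma(\gamma)=\sum_i\lambda^{|x_i|}$.

*Step 1. For every path $\gamma=(x_0,\dots,x_n)$ and every $v\in[x_0,x_n]$, we have $\lambda^{|v|}\le2\Sigma(\gamma)$.*

We use induction on $n$, the case $n=0$ being clear. Choose $j$ so that the sums over $i<j$ and over $i>j$ are both at most $\Sigma(\gamma)/2$. By (G1) applied twice, $v$ is within $2\nu$ of a point
$$u\in[x_0,x_{j-1}]\cup\{x_j\}\cup[x_{j+1},x_n],$$
where undefined terms are omitted. By induction, or trivially if $u=x_j$, we have $\lambda^{|u|}\le\Sigma(\gamma)$. The claim follows because $\lambda^{|v|}\le2\lambda^{|u|}$.

In particular, every path from $x$ to $z$ has $\Sigma(\gamma)\ge1/2$.

*Step 2. An exponential moment.*

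The operator $G^{1/2}$ commutes with left translations. So (A3) gives, for finitely supported $f$,
$$\langle f,Gf\rangle=\|f*(G^{1/2}\mathbf 1_e)\|_2^2\lesssim g_0(e)\,\|(1+|\cdot|)^\sigma f\|_2^2.$$
Let $V$ be multiplication by $V(u)=c(1+|u|)^{-2\sigma}$. For a small fixed $c>0$, we get $\|V^{1/2}GV^{1/2}\|\le1/2$. Hence
$$\sum_{k\ge0}\big(G(VG)^k\big)(u,v)\le\big(V(u)V(v)\big)^{-1/2}.$$
Write $V(\gamma)=\sum_iV(x_i)$. The $k$th term on the left equals
$$r^{k+1}\sum_{\gamma:u\to v}w(\gamma)\sum_{i_1\le\dots\le i_k}V(x_{i_1})\cdots V(x_{i_k}),$$
and the inner sum is at least $V(\gamma)^k/k!$. Since $r\ge1/2$, we obtain
$$\sum_{\gamma:u\to v}w(\gamma)\exp\big(V(\gamma)/2\big)\lesssim(1+|u|)^\sigma(1+|v|)^\sigma.\tag{4}$$

*Step 3. Cutting paths.*

Cut a path from $x$ to $z$ at its first and last visits to each ball $B_n$ that it meets. Each piece has a level $n$: it stays in $\{|\cdot|\ge n\}$ and has endpoints in $B_{n+1}$. There are at most three pieces of each level, namely one going in, one going out, and, at the lowest level, the middle piece.

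Since $\frac3{10}\sum_{n\ge0}(n+1)^{-2}<\frac12$, Step 1 gives a piece $\eta$, of some level $n$, with $\Sigma(\eta)\ge\frac1{10}(n+1)^{-2}$. For $|u|\ge n$ we have $V(u)\gtrsim\lambda^{|u|/2}\ge\lambda^{-n/2}\lambda^{|u|}$. Therefore
$$V(\eta)\gtrsim\lambda^{-n/2}(n+1)^{-2}\gtrsim n^2.$$
By (4), all such pieces between given points $u,v\in B_{n+1}$ have total weight $\lesssim(n+2)^{2\sigma}\exp(-c_1n^2)$, with $c_1>0$. Using (2) and $|B_n|\le(|S|+1)^n$, we conclude that
$$
\begin{aligned}
G(x,z)&\lesssim\sum_n(n+2)^{2\sigma}\exp(-c_1n^2)\sum_{u,v\in B_{n+1}}G(x,u)G(v,z)\\
&\lesssim G(x,e)G(e,z)\sum_nC^n\exp(-c_1n^2).
\end{aligned}
$$
The last series converges. ∎

By (P1), Lemma 1 and (1),
$$G(x,h)\asymp G(x,\pi x)\,G(\pi x,h)\qquad(x\in\Gamma,\ h\in H).\tag{5}$$

From now on, fix one relative geodesic $[e,x]$ for each $x$, and let $I(x)$ be its $\nu$-neighbourhood.

**Lemma 2.** *There is $C_0$ such that for all $x,y$ there exist $a\in I(x)$ and $b\in I(y)$ with $a^{-1}b\in T$ and*
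$$G(x,y)\le C_0\,G(x,a)G(a,b)G(b,y).$$

*Proof.* Let $a$ be the last vertex of $[x,y]$ in $I(x)$. Let $b$ be the next vertex, or $b=y$ if $a=y$. Then $b\in I(y)$ by (G1). Apply Lemma 1 twice. ∎

## 4. The second and third moments

**Lemma 3.** *For each $H\in\mathcal H$ we have $\sum_{u\in D}g(u)^2\asymp\chi$ and $M_2^H\lesssim1$. Moreover,*
$$G^2(e,h)\asymp\chi\,G_H^2(e,h)\qquad(h\in H).\tag{6}$$

*Proof.* Fix distinct cosets $Y,Z$ of $H$. By (P3), for every $x$ one of $\pi_Yx,\pi_Zx$ lies in a fixed finite set. So finitely many left translates of $D$ cover $\Gamma$, and (2) gives the first claim. By (5),
$$G^2(e,h)=\sum_{a\in H,\,u\in D}G(e,au)G(au,h)\asymp\sum_{a\in H}G(e,a)G(a,h)\sum_{u\in D}g(u)^2.$$
This proves (6). Taking $h=e$ gives $\chi\asymp\chi M_2^H$, and $\chi$ is finite because $\varepsilon>0$. ∎

The next lemma is the differential equation of [D1, Proposition 5.6].

**Lemma 4.** $M_3\asymp\chi^3J$.

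*Proof. Upper bound.* We have $M_3=\sum_{x,y}g(x)G(x,y)g(y)$. Take $a,b$ from Lemma 2. By Lemma 1, $g(x)\lesssim g(a)G(a,x)$ and $g(y)\lesssim g(b)G(b,y)$. Hence
$$M_3\lesssim\sum_{a^{-1}b\in T}g(a)G(a,b)g(b)\sum_{x,y}G(a,x)^2G(b,y)^2=\chi^2\sum_{t\in T}g(t)\,G^2(e,t).$$
In the last sum, $S$ contributes $\lesssim\chi$ by Cauchy–Schwarz, and $H$ contributes $\lesssim\chi M_3^H$ by (6). As $J\gtrsim1$, the upper bound follows.

*Lower bound.* Fix $H$. Call a triple *spread* if its pairwise distances exceed $3\nu$. Let $J_H$ be the sum of $g(h_1)G(h_1,h_2)g(h_2)$ over spread triples $(e,h_1,h_2)$ in $H$. Since $H$ is infinite, $J_H\gtrsim1$. By (2), the other triples contribute $\lesssim M_2^H\lesssim1$ to $M_3^H$. So $J_H\asymp M_3^H$.

By (P3) and the pigeonhole principle, a triple in $\Gamma$ has a spread projection to at most one left coset of $H$. Given a spread triple $(e,h_1,h_2)$ in $H$ and $u_0,u_1,u_2\in D$, put
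$$x=u_0^{-1}h_1u_1,\qquad y=u_0^{-1}h_2u_2.$$
The projection of $(e,x,y)$ to $u_0^{-1}H$ is the spread triple $u_0^{-1}(e,h_1,h_2)$. Thus $(x,y)$ determines all five parameters. By (1),
$$g(x)G(x,y)g(y)\gtrsim g(u_0)^2g(u_1)^2g(u_2)^2\,g(h_1)G(h_1,h_2)g(h_2).$$
Summing and using Lemma 3 gives $M_3\gtrsim\chi^3J_H$ for every $H$. ∎

## 5. The walk induced on a parabolic subgroup

Fix $H\in\mathcal H$. A *return path* is a path of positive length from $e$ to $H$ with no interior point in $H$. Let $\kappa(h)$ be the total weight of return paths ending at $h$. This is the first return kernel of $r\mu$. It is symmetric, its support generates $H$, and it increases as $\varepsilon$ decreases.

Splitting paths at their visits to $H$ gives $g|_H=r\sum_n\kappa^{*n}$. Since $H$ is amenable, $\sum_Hg=\|G_H\|\le1/\varepsilon$. Thus $\theta=\sum_H\kappa$ is less than $1$, and we may put
$$m=\frac{1-\theta}{r}=\Big(\sum_{h\in H}g(h)\Big)^{-1}\in(0,2].$$
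By (A1) and monotone convergence, the first return kernel of $R\mu$ has spectral radius $\lim_{\varepsilon\to0}\theta$. So $H$ is degenerate exactly when $m\to0$.

The function $1/m=\sum_nr^{n+1}\mu^{*n}(H)$ is a convergent power series in $r<R$, so we may differentiate termwise. By (6),
$$\frac{m'}{m^2}=\sum_{h\in H}G^2(e,h)\asymp\chi\sum_{h\in H}G_H^2(e,h)=\frac{\chi}{m^2}.$$
This is a scalar version of the computation in [D3, §5]. It gives $m'\asymp\delta'$, and therefore
$$m\asymp\delta\ \text{ if $H$ is degenerate},\qquad m\asymp1\ \text{ otherwise}.\tag{7}$$

**Lemma 5.** *The tail $\Theta(j)=\sum_{|h|>j}\kappa(h)$ decays exponentially, uniformly in $\varepsilon$.*

*Proof.* Let $K(x,h)$ be the total weight of paths from $x$ to $h\in H$ that meet $H$ only at their last point. For $x\in H$ this means $K(x,\cdot)=\mathbf 1_x$. Put $U(x)=\sum_hK(x,h)$. For $b\in H$,
$$G(x,b)=\sum_{h\in H}K(x,h)G(h,b).$$
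Summing over $b$ and using (5) gives $U(x)/m\lesssim G(x,\pi x)/m$. Thus $U(x)$ is finite, and
$$U(x)\le C\,G(x,\pi x)=C\sum_{h\in H}K(x,h)G(h,\pi x).$$
By Lemma 3, $g_0|_H$ is square summable. So we can fix an integer $\ell$ such that $Cg_0\le1/2$ on $H\setminus B_\ell$. The terms with $\operatorname{dist}(h,\pi x)>\ell$ then contribute at most $U(x)/2$, whence
$$U(x)\lesssim\sum_{\operatorname{dist}(h,\pi x)\le\ell}K(x,h).\tag{8}$$

Let $j\ge\ell$. Let $W(x)$ be the total weight of paths from $e$ to $x$ that have no interior point in $H$ and satisfy $|\pi(\cdot)|>j$ for the first time at their last point. If $W(x)>0$, then $j<|\pi x|\le j+\nu$ by (P2). Every return path counted by $\Theta(j)$ begins with such a path. So (8) gives
$$\Theta(j)\le\sum_xW(x)U(x)\le C_1\sum_xW(x)\sum_{\operatorname{dist}(h,\pi x)\le\ell}K(x,h).$$
The last double sum counts distinct return paths, all ending in $\{j-\ell<|h|\le j+\nu+\ell\}$. Therefore
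$$\Theta(j+\nu+\ell)\le\Theta(j)\le C_1\big(\Theta(j-\ell)-\Theta(j+\nu+\ell)\big).$$
So $\Theta(j+\nu+\ell)\le\frac{C_1}{C_1+1}\Theta(j-\ell)$. Since $\Theta\le1$, the lemma follows. ∎

Define $L$ on $\ell^2(H)$ by $Lf=(\theta f-f*\kappa)/r$, so that $G_H=(m+L)^{-1}$. Its heat kernel $q_t=\exp(-tL)(e,\cdot)$ is a symmetric probability measure on $H$, and
$$g|_H=\int_0^\infty\exp(-mt)\,q_t\,dt,\qquad M_k^H=\int_0^\infty\frac{t^{k-1}}{(k-1)!}\exp(-mt)\,q_t(e)\,dt.\tag{9}$$

The next proof is the comparison argument of [PS], in the trace form used for example in [BS].

**Lemma 6.** *Uniformly in $\varepsilon$ and $t\ge0$, we have $q_t(e)\asymp(1+t)^{-d_H/2}$.*

*Proof.* Project a word geodesic from $e$ to $h\in H$ onto $H$. By (P2), $h$ is a product of $|h|$ elements of $S_H=H\cap B_\nu$. Let $\Delta$ be the operator in (A2) for this generating set, and write $\mathcal E_h=\|f-f(\cdot\,h)\|_2^2$. Then
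$$\langle f,Lf\rangle=\frac1{2r}\sum_h\kappa(h)\mathcal E_h,\qquad\langle f,\Delta f\rangle=\frac1{2|S_H|}\sum_{s\in S_H}\mathcal E_s,\qquad\mathcal E_{h_1\cdots h_n}\le n\sum_i\mathcal E_{h_i}.$$
Thus $\mathcal E_h\lesssim|h|^2\langle f,\Delta f\rangle$, and Lemma 5 gives $L\le C\Delta$. Conversely, write each $s\in S_H$ as a fixed product of elements of the support of $\kappa$. Since $\kappa$ is bounded below by its value at $\varepsilon=1$, this gives $L\ge c\Delta$.

The functional $\tau(X)=X(e,e)$ is a trace on the bounded operators that commute with left translations. If $X_0\le X_1$ are two such self-adjoint operators and $X_s=X_0+s(X_1-X_0)$, then
$$\frac{d}{ds}\tau\big(\exp(-X_s)\big)=-\tau\big(\exp(-X_s/2)(X_1-X_0)\exp(-X_s/2)\big)\le0.$$
Hence $\tau(\exp(-Ct\Delta))\le q_t(e)\le\tau(\exp(-ct\Delta))$. Now apply (A2). ∎

Inserting Lemma 6 in (9) gives, for each fixed $k\ge1$,
$$
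M_k^H\asymp
\begin{cases}
m^{d_H/2-k}&\text{if }d_H<2k,\\
\log(2+1/m)&\text{if }d_H=2k,\\
1&\text{if }d_H>2k.
\end{cases}\tag{10}
$$
Since $M_2^H$ is bounded, a degenerate $H$ must have $d_H\ge5$. So $d\ge5$. Taking $k=3$ and using (7), we get
$$
J\asymp\Phi(\delta),\qquad\text{where}\quad
\Phi(s)=
\begin{cases}
s^{-1/2}&\text{if }d=5,\\
\log(2+1/s)&\text{if }d=6,\\
1&\text{if }7\le d\le\infty.
\end{cases}\tag{11}
$$
In particular, the Green moments are infinite exactly when $d\in\{5,6\}$. This proves the first sentence of the theorem.

## 6. From the resolvent to return probabilities

Let $Q_s$ be the spectral projection of $\rho-P$ on $[0,s]$, and put $N(s)=\|Q_s\mathbf 1_e\|_2^2$. Then $dN$ is a probability measure on $[0,2\rho]$, and
$$M_k=\int(\varepsilon+s)^{-k}\,dN(s),\qquad R^np_n=\int(1-Rs)^n\,dN(s).$$
For $s>0$, the projection $Q_s$ is non-zero by (A1) and commutes with left translations. Hence $N(s)>0$.

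**Lemma 7.** *Let $F(s)=s^\alpha(\log(2+1/s))^{-b}$, with $0<\alpha<k$ and $b\ge0$. Suppose that*
$$N(\varepsilon)\lesssim F(\varepsilon)\lesssim\varepsilon^kM_k\quad\text{for small }\varepsilon.$$
*Then $R^np_n\asymp F(1/n)$ for large even $n$, and for all large $n$ if the walk is aperiodic.*

*Proof.* Fix $\beta\in(\alpha,k)$. The function $F$ is increasing, and $F(ts)\lesssim t^\beta F(s)$ for $t\ge1$. Since $N\le1$, the bound $N\lesssim F$ holds on all of $(0,\infty)$. For $\Lambda\ge1$ and small $\varepsilon$,
$$cF(\varepsilon)\le\varepsilon^kM_k=\int_0^\infty\frac{k\,N(t\varepsilon)}{(1+t)^{k+1}}\,dt\le N(\Lambda\varepsilon)+C\Lambda^{\beta-k}F(\varepsilon).$$
Fixing $\Lambda$ large gives $N(\Lambda\varepsilon)\gtrsim F(\varepsilon)$. So $N\asymp F$ near $0$.

Write $R^np_n=a_n+(-1)^nb_n$, where $a_n$ and $b_n$ are the integrals of $|1-Rs|^n\,dN(s)$ over $[0,\rho]$ and $(\rho,2\rho]$. For large $n$,
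$$(1-R/n)^nN(1/n)\le a_n\le\int\exp(-ns)\,dN(s)=\int_0^\infty N(t/n)\exp(-t)\,dt.$$
Hence $a_n\asymp F(1/n)$. Since $p_{2n-1}\ge0$, we have $b_{2n}\le b_{2n-1}\le a_{2n-1}$. So $a_{2n}\le R^{2n}p_{2n}\le2a_{2n-1}$, which settles even times.

In the aperiodic case, fix an odd $l$ with $p_l>0$. For odd $n$, use $p_lp_{n-l}\le p_n\le p_{n+l}/p_l$. ∎

## 7. Divergent walks

Suppose the walk is divergent. Then $1/\chi$ and $\delta$ both tend to $0$ with $\varepsilon$. By (3), Lemma 4 and (11),
$$(1/\chi)'=2M_3/\chi^2\asymp\chi J\asymp\Phi(\delta)\,\delta'.$$
Integrating from $0$ gives $1/\chi\asymp\int_0^\delta\Phi\asymp\delta\,\Phi(\delta)$. This says that $\delta\,\Phi(\delta)\,\delta'\asymp1$, and a second integration gives $\delta^2\Phi(\delta)\asymp\varepsilon$. Therefore
$$
\varepsilon^2M_2\asymp\varepsilon\delta\asymp
\begin{cases}
\varepsilon^{5/3}&\text{if }d=5,\\
\varepsilon^{3/2}(\log(2+1/\varepsilon))^{-1/2}&\text{if }d=6,\\
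\varepsilon^{3/2}&\text{if }7\le d\le\infty.
\end{cases}
$$
Since $N(\varepsilon)\le4\varepsilon^2M_2$, Lemma 7 applies with $k=2$. This proves the three divergent cases of the theorem.

## 8. Convergent walks

Suppose now that the walk is convergent, so that $\chi\asymp1$ and $\delta\asymp\varepsilon$. The next lemma turns a decomposition of $g$ on $T$ into a bound on the spectral measure of $P$. Its operator estimate is modelled on proofs of Haagerup's inequality, such as [DS].

**Lemma 8.** *There is $C_2>0$ such that, if $\phi,\psi\ge0$ are functions on $T$ with $g_\varepsilon\le\phi+\psi$ on $T$, then*
$$\frac{\sqrt{N(\varepsilon)}}{2\varepsilon}\le C_2\|\phi\|_1\sqrt{N(\varepsilon)}+C_2\|\psi\|_2.$$

*Proof.* We first show that the kernel $A(a,x)=G(a,x)\mathbf 1_{I(x)}(a)$ has bounded operator norm. Let $s_n=\sum_{|x|_T=n}g_0(x)^2$. Letting $\varepsilon\to0$ in Lemma 1 gives $s_{n+l}\le Cs_ns_l$. Convergence means $\sum s_n<\infty$, so $Cs_l\le1/2$ for some $l\ge1$. Hence $s_n$ decays exponentially.

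Let $A_n$ be the part of $A$ where $|a^{-1}x|_T=n$. Each row of $A_n$ has squared $\ell^2$ norm at most $s_n$. If $A_n(a,x)\ne0$, then $a$ is within $\nu$ of a vertex $v\in[e,x]$ with $n-\nu\le|v^{-1}x|_T\le n+\nu$. So each column has at most $(2\nu+1)|B_\nu|$ non-zero entries. Cauchy–Schwarz gives $\|A_n\|^2\lesssim s_n$, and therefore
$$\|A\|\lesssim\sum_n\sqrt{s_n}\lesssim1.$$

Next we split $G$. Put
$$\Psi(x)=\sup\{g(u)\psi(t)g(v):u,v\in\Gamma,\ t\in T,\ utv=x\}.$$
Bounding the supremum of the squares by their sum gives $\|\Psi\|_2\le\chi\|\psi\|_2$. With $C_0$ from Lemma 2, define
$$X_2(x,y)=\min\{G(x,y),\,C_0\Psi(x^{-1}y)\},\qquad X_1=G-X_2.$$
Both kernels are left-invariant and lie between $0$ and $G$, so they define bounded operators. By construction, $\|X_2^*\mathbf 1_e\|_2\lesssim\|\psi\|_2$. In Lemma 2, bound $G(a,b)$ by $(\phi+\psi)(a^{-1}b)$. The $\psi$ term is at most $C_0\Psi(x^{-1}y)$, so
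$$0\le X_1(x,y)\le C_0\sum_{a^{-1}b\in T}A(a,x)\,\phi(a^{-1}b)\,A(b,y).$$
Thus $\|X_1\|\le C_0\|A\|^2\|\phi\|_1\lesssim\|\phi\|_1$.

Finally, apply $G=X_1+X_2$ to $\xi=Q_\varepsilon\mathbf 1_e$, which has norm $\sqrt{N(\varepsilon)}$. The spectral theorem gives $\|G\xi\|_2\ge\|\xi\|_2/(2\varepsilon)$. Every left-invariant kernel satisfies $\|X\mathbf 1_e\|_2=\|X^*\mathbf 1_e\|_2$, because $X(x,e)=X(e,x^{-1})$. Taking $X=X_2Q_\varepsilon$ gives
$$\|X_2\xi\|_2=\|Q_\varepsilon X_2^*\mathbf 1_e\|_2\lesssim\|\psi\|_2.$$
Together with $\|X_1\xi\|_2\lesssim\|\phi\|_1\|\xi\|_2$, this proves the lemma. ∎

Write $q^H_s$ for the heat kernel on $H$. For $t\ge1$, take
$$\phi=g\mathbf 1_S+\sum_{H\text{ non-degenerate}}g\mathbf 1_H+\sum_{H\text{ degenerate}}\int_0^tq_s^H\,ds,\qquad\psi=\sum_{H\text{ degenerate}}\int_t^\infty q_s^H\,ds.$$
By (9), $g\le\phi+\psi$ on $T$. By (7), $\|\phi\|_1\lesssim t$. Choose $t=c/\varepsilon$, where $c$ is a constant so small that $C_2\|\phi\|_1\le1/(4\varepsilon)$. For $\varepsilon\le c$, Lemma 8 gives
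$$0<\sqrt{N(\varepsilon)}\le4C_2\,\varepsilon\,\|\psi\|_2.$$
In particular $\psi\ne0$. So some $H$ is degenerate, and $d<\infty$.

For degenerate $H$ and $s\ge1$, Lemma 6 gives $\|q_s^H\|_2=q_{2s}^H(e)^{1/2}\lesssim s^{-d/4}$. Since $d\ge5$, it follows that $\|\psi\|_2\lesssim t^{1-d/4}$. Hence
$$N(\varepsilon)\lesssim\varepsilon^{d/2}.$$
On the other hand, take a degenerate $H$ with $d_H=d$. Then $m\asymp\varepsilon$ by (7), and (10) gives
$$\varepsilon^dM_d\ge\varepsilon^dM_d^H\asymp\varepsilon^{d/2}.$$
Lemma 7 with $k=d$ yields $R^np_n\asymp n^{-d/2}$. This completes the proof of the theorem. ∎

**Remark.** In [D3, Theorem 1.4], the case of divergent walks with infinite Green moments is stated for amenable parabolic subgroups. Our argument covers this too, with two changes. First, since (A3) may fail, quote Lemma 1 from [DG], as [D3] does. Second, put $d_H=\infty$ if $H$ is not virtually nilpotent. For such $H$, the theorems of Gromov and Varopoulos show that $\exp(-t\Delta)(e,e)$ decays faster than any power. The proof of Lemma 6 and (9) then give $M_3^H\asymp1$. So (11) holds, and Sections 6 and 7 apply unchanged.
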